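\documentclass[11pt]{article}
\usepackage{a4wide,enumitem,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\AC}{{\sf AC}^0}

\begin{document}
\title{Pivot-Minors and Finite Sets of Forbidden Induced Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
For a graph $H$, let ${\cal F}_H$ consist of the graphs that have a pivot-minor isomorphic to $H$ and have no proper induced subgraph with this property. Dabrowski et al.\ gave certifying algorithms for several cases of $H$-{\sc Pivot-Minor} by showing that ${\cal F}_H$ is finite. They asked whether ${\cal F}_H$ must be infinite if ${\cal F}_{H'}$ is infinite for an induced subgraph $H'$ of $H$. We answer this question by classifying all graphs $H$. We prove that the following are equivalent:
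\begin{itemize}
\item $H$ is a pivot-minor of a path;
\item ${\cal F}_H$ is finite;
\item $H$-{\sc Pivot-Minor} belongs to $\AC$;
\item the $H$-pivot-minor-free graphs are well-quasi-ordered by induced subgraphs.
\end{itemize}
More generally, a pivot-minor-closed class is well-quasi-ordered by induced subgraphs exactly when it excludes a path, and every such class has finitely many minimal forbidden induced subgraphs.
\end{abstract}

\section{Introduction}

A containment relation is easiest to test when containment is always witnessed by a bounded number of vertices. For minors, this happens if $H$ is a path or a subdivided claw, since a graph then has an $H$-minor exactly when it has an $H$-subgraph. It fails if $H$ is a triangle, because long cycles have no small witness. Small witnesses give a brute-force algorithm and a certificate that is simple to check. It is therefore natural to ask, for a given containment relation, which graphs $H$ admit them.

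\subsection{Our Focus}

We study this question for pivot-minors. The graph $G*u$ arises from $G$ by complementing the subgraph induced by the neighbours of $u$. To \emph{pivot} an edge $uv$ is to replace $G$ by $G*u*v*u$. A \emph{pivot-minor} of $G$ is a graph obtainable by pivots and vertex deletions, and $G$ is \emph{$H$-pivot-minor-free} if none of its pivot-minors is isomorphic to $H$. For fixed $H$, the problem $H$-{\sc Pivot-Minor} is to decide whether an input graph has a pivot-minor isomorphic to $H$. We write ${\cal F}_H$ for the set of minimal forbidden induced subgraphs of the class of $H$-pivot-minor-free graphs, taken up to isomorphism.

\subsection{Related Work}

Dabrowski, Dross, Jeong, Kant\'e, Kwon, Oum and Paulusma~\cite{D23} began the systematic study of $H$-{\sc Pivot-Minor}. They proved that ${\cal F}_H$ is finite if $H$ is an induced subgraph of $P_3+tP_1$, a star, or one of $2P_2$, $P_4$ and $C_4$. They showed that it is infinite for the non-bipartite graphs $C_3$, $C_3+P_1$, $K_4$, the paw and the diamond. They also asked whether having an infinite set ${\cal F}_H$ is inherited by all graphs that contain $H$ as an induced subgraph.

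Pivot-minors are closely tied to rank-width~\cite{Ou05}. Graphs of bounded rank-width are well-quasi-ordered by pivot-minors~\cite{Ou08}. For the less restrictive vertex-minor relation, excluding a circle graph bounds the rank-width~\cite{GKMW}, excluding a tree bounds the linear rank-width~\cite{CO26}, and excluding a path bounds the rank-depth~\cite{KMOW}. The last statement fails for pivot-minors, as two cliques joined by a half graph have no long path as a pivot-minor~\cite{KMOW}. Ahn, Hendrey, Kwon and Oum~\cite{AHKO} proved that large rank-depth forces either such a graph or a long path as a pivot-minor. Their theorem does not describe the graphs that exclude only a path. These graphs are conjectured in~\cite{D21} to have bounded linear rank-width.

Ding~\cite{Di92} proved that graphs with no $P_t$ subgraph are well-quasi-ordered by induced subgraphs. Labelled versions of this order have recently been related to clique-width by Dumas and Lopez~\cite{DL26} and by Duron, M\"ahlmann and Toru\'nczyk~\cite{DMT26}.

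\subsection{Our Results}

Our main result is a complete classification. Recall that $\AC$ is the class of problems decided by Boolean circuits of constant depth, polynomial size and unbounded fan-in. Graphs are given by adjacency matrices.

\begin{theorem}\label{t-main}
The following statements are equivalent for every graph $H$.
\begin{enumerate}[label=\rm(\roman*)]
\item $H$ is a pivot-minor of a path.
\item ${\cal F}_H$ is finite.
\item $H$-{\sc Pivot-Minor} belongs to $\AC$.
\item The $H$-pivot-minor-free graphs are well-quasi-ordered by induced subgraphs.
\end{enumerate}
If these hold, then ${\cal F}_H$ can be computed from $H$, and $H$-{\sc Pivot-Minor} has a certifying polynomial-time algorithm.
\end{theorem}

The graphs in (i) are the bipartite graphs of linear rank-width at most~$1$~\cite{KO14}. They include all disjoint unions of caterpillars, all complete bipartite graphs, and every graph for which ${\cal F}_H$ is shown to be finite in~\cite{D23}. Statement (i) is preserved under taking induced subgraphs of $H$, so the question from~\cite{D23} has a positive answer.

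Our second result is an analogue of Ding's theorem for arbitrary pivot-minor-closed classes.

\begin{theorem}\label{t-wqo}
A pivot-minor-closed class is well-quasi-ordered by induced subgraphs if and only if it does not contain every path. In that case it has finitely many minimal forbidden induced subgraphs.
\end{theorem}

In Section~\ref{s-no} we reduce parity to $H$-{\sc Pivot-Minor} whenever (i) fails. In Section~\ref{s-paths} we find long paths as pivot-minors in several highly regular graphs. In Section~\ref{s-width} we use these to show that excluding a path bounds the rank-width. In Section~\ref{s-yes} we bound the size of the graphs in ${\cal F}_H$, and in Section~\ref{s-wqo} we treat well-quasi-ordering. Only that last step uses~\cite{DL26}.

Some ingredients have predecessors. The plan of Section~\ref{s-width}, which is to find large sets distinguished by a few vertices and then link them, comes from Geelen, Kwon, McCarty and Wollan~\cite{GKMW}. Lemma~\ref{l-link} replaces their disentangling lemma. Partially complemented cycles and paths, which correspond to symmetric cases of Section~\ref{s-paths}, are treated in~\cite{KO21,AHKO}. Our rules are those that define letter graphs~\cite{Pe02}, and similar grid-like patterns appear in~\cite{DMT26}.

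\section{Preliminaries}

Graphs are finite and simple, and $[n]=\{1,\ldots,n\}$. All vectors and matrices are over $\F={\rm GF}(2)$. We write $e_v$ for a unit vector and $\F^X$ for the space of vectors supported in $X$. A matrix $M$ is also viewed as the bilinear form $M(x,y)=x^TMy$, and $M(u,v)$ denotes an entry.

Let $A=A_G$ be the adjacency matrix of $G=(V,E)$, and let $\rk(X,Y)$ be the rank of $A[X,Y]$. The \emph{cut-rank} of $X$ is $\rho(X)=\rk(X,V\setminus X)$. The \emph{rank-width} of $G$ is the least $w$ for which there is a subcubic tree with leaf set $V$ such that the leaves on one side of each edge form a set of cut-rank at most $w$. The \emph{linear rank-width} is the least $w$ for which $V$ has an ordering whose prefixes all have cut-rank at most $w$.

If $A[X]$ is nonsingular, then $G\wedge X$ is the graph whose adjacency matrix is the principal pivot transform of $A$ at $X$. We use the following standard facts; see~\cite{Ou05} and~\cite[Section~2]{CO26}.
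\begin{itemize}
\item The graphs \emph{pivot-equivalent} to $G$, that is, obtainable by pivots alone, are the graphs $G\wedge X$. The pivot-minors of $G$ are their induced subgraphs. Also $(G\wedge X)\wedge Y=G\wedge(X\triangle Y)$.
\item On $X$, the adjacency matrix of $G\wedge X$ is $A[X]^{-1}$. Outside $X$ it is the Schur complement $A+A[\cdot,X]A[X]^{-1}A[X,\cdot]$.
\item Pivoting preserves cut-ranks and bipartiteness.
\item If an edge of $G$ is subdivided an even number of times, the resulting graph has $G$ as a pivot-minor.
\end{itemize}
The \emph{half graph} of order $n$ is the bipartite graph whose biadjacency matrix is the $n\times n$ upper triangular all-ones matrix. The inverse of this matrix is bidiagonal, so the half graph is pivot-equivalent to $P_{2n}$.

\begin{theorem}[\cite{KO14}]\label{t-ko}
A graph is a pivot-minor of a path if and only if it is bipartite and has linear rank-width at most $1$.
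\end{theorem}

\begin{theorem}[\cite{Ou09}]\label{t-line}
For every bipartite circle graph $H$, the $H$-pivot-minor-free line graphs have bounded rank-width.
\end{theorem}

We call $G$ \emph{$w$-robust} if $|V|\ge w$ and, for every $K\le w$, each set $Z$ with $|Z|\geq 6^K$ and $|V\setminus Z|\ge 6^K$ has $\rho(Z)\ge K$. Oum~\cite[Lemma~5.3]{Ou05} proved that in a pivot-minor-minimal graph of rank-width greater than $w$, every cut of rank $j\le w$ has a side with at most $(6^j-1)/5$ vertices. This gives the following.

\begin{theorem}[\cite{Ou05}]\label{t-robust}
Every graph of rank-width greater than $w$ has a $w$-robust pivot-minor.
\end{theorem}

We need two basic lemmas. The first lets us exhibit a pivot-minor by writing down vectors.

\begin{lemma}\label{l-elim}
Let $T$ and $X$ be disjoint subsets of $V(G)$, and let $H$ be a graph on $T$. Suppose that for each $v\in T$ there is $x_v\in e_v+\F^X$ such that $Ax_v$ vanishes on $X$ and agrees on $T$ with column $v$ of $A_H$. Then $H$ is a pivot-minor of $G[T\cup X]$. Conversely, such vectors exist if $A[X]$ is nonsingular and $H=(G\wedge X)[T]$.
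\end{lemma}
\begin{proof}
The converse is the formula for the Schur complement. For the first statement, let $Y$ index a row basis of $A[X]$. As $A[X]$ is symmetric, $A[Y]$ is nonsingular. The Schur complement $A'$ at $Y$ satisfies $A'[X\setminus Y]=0$.

Let $x_v'$ be the restriction of $x_v$ to the complement of $Y$. Since $Ax_v$ vanishes on $Y$, we have $A'x'_v=Ax_v$ outside $Y$. Reading this on $X\setminus Y$ gives $A'[X\setminus Y,T]=0$. Reading it on $T$ then gives $A'[T]=A_H$.
\end{proof}

\begin{lemma}\label{l-ramsey}
For every $n$ there is $N$ with the following property. Any sequence of $N$ distinct rows of a matrix $M$ has a subsequence $z_1,\ldots,z_n$ for which there are columns $y_1,\ldots,y_n$ and $\alpha\in\F$ with
\[M(z_i,y_j)=\alpha\quad(i<j)\qquad\text{and}\qquad M(z_j,y_j)\ne\alpha\quad(j\in[n]).\]
In particular, $y_1,\ldots,y_n$ are distinct.
\end{lemma}
\begin{proof}
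For rows $b<c$, choose a column $y_{bc}$ in which they differ. Colour each triple $a<b<c$ by $M(a,y_{bc})$. By Ramsey's theorem, there are $2n$ rows whose triples all have one colour $\alpha$. Split them into consecutive pairs. For the $j$-th pair $b<c$, let $y_j=y_{bc}$, and let $z_j$ be the member of the pair whose entry in this column is not $\alpha$.
\end{proof}

\section{When $H$ Is Not a Pivot-Minor of a Path}\label{s-no}

A \emph{net} is a triangle with a pendant path at each vertex. Its vertex set splits into three \emph{legs}, each containing one vertex of the triangle.

\begin{lemma}\label{l-net}
If a bipartite graph $H$ is a pivot-minor of a disjoint union of paths and nets, then $H$ is a pivot-minor of a path.
\end{lemma}
\begin{proof}
We may assume that $H$ is connected and is a pivot-minor of a net with legs $E_1,E_2,E_3$. In the net there is a vector $z$ with $A(a,b)=z_az_b$ whenever $a$ and $b$ lie in different legs.

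The existence of such a vector is preserved by pivoting an edge $uv$. If $u,v\in E_1$, exchange $z_u$ and $z_v$, and replace $z_a$ by $z_a+A(a,u)z_v+A(a,v)z_u$ for every other $a\in E_1$. If $u\in E_1$ and $v\in E_2$, replace $z_a$ by $A(a,u)$ on $E_1\setminus\{u\}$ and by $A(a,v)$ on $E_2\setminus\{v\}$.

If $H$ met all three legs, then by connectivity it would have a vertex with $z$-value $1$ in each leg, and hence a triangle. So we may assume $V(H)\subseteq E_1\cup E_2$. Order $V(H)$ along the path $E_1\cup E_2$. Every terminal segment of a leg has cut-rank at most $1$ in the net, so every prefix has cut-rank at most $1$ in $H$. Now apply Theorem~\ref{t-ko}.
\end{proof}

For $F\subseteq E(G)$, let $G^{F,n}$ be obtained by deleting each edge $uv\in F$ and attaching, in its place, a new pendant path with $n$ vertices to each of $u$ and $v$.

\begin{lemma}\label{l-critical}
If $H$ is not a pivot-minor of a path, then there is a graph $G$ with an edge $e$ such that $G$ has $H$ as a pivot-minor, but $G^{\{e\},n}$ is $H$-pivot-minor-free for all $n$.
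\end{lemma}
\begin{proof}
We first find a graph $G_0$ with an $H$-pivot-minor and a set $F_0$ of edges such that every $G_0^{F_0,n}$ is $H$-pivot-minor-free. If $H$ is not a pivot-minor of a forest, take $G_0=H$ and $F_0=E(H)$.

Otherwise $H$ is bipartite. Let $G_0$ be the line graph of a large wall in which every edge has been subdivided. Such line graphs have unbounded rank-width~\cite{GW07,OS06}, and forests are bipartite circle graphs. By Theorem~\ref{t-line}, we may choose $G_0$ to have $H$ as a pivot-minor. Let $F_0$ consist of the edges of $G_0$ that lie in no triangle. Then $G_0^{F_0,n}$ is a disjoint union of paths and nets, so it is $H$-pivot-minor-free by Lemma~\ref{l-net}.

Now choose $F\subseteq F_0$ maximal such that some $G=G_0^{F,n}$ has $H$ as a pivot-minor, and pick $e\in F_0\setminus F$. Each $G^{\{e\},n'}$ is an induced subgraph of $G_0^{F\cup\{e\},\max(n,n')}$, which is $H$-pivot-minor-free.
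\end{proof}

\begin{theorem}\label{t-no}
If $H$ is not a pivot-minor of a path, then $H$-{\sc Pivot-Minor} is not in $\AC$ and ${\cal F}_H$ is infinite.
\end{theorem}
\begin{proof}
Take $G$ and $e=uv$ from Lemma~\ref{l-critical}. Let $b_1,\ldots,b_n\in\F$, with $n$ odd. Delete $e$ and add vertices $(i,c)$ for $0\le i\le n$ and $c\in\F$. Join $(i-1,c)$ to $(i,c+b_i)$, join $u$ to $(0,0)$, and join $v$ to $(n,0)$.

If $\sum b_i=0$, the resulting graph contains an even subdivision of $G$ as an induced subgraph. If $\sum b_i=1$, it is $G^{\{e\},n+1}$. So it has an $H$-pivot-minor exactly when $\sum b_i=0$. Each entry of its adjacency matrix is a constant, a bit $b_i$ or a negated bit. Parity is not in $\AC$~\cite{FSS}, so neither is $H$-{\sc Pivot-Minor}.

If ${\cal F}_H$ were finite, then searching for its members would give circuits of constant depth and polynomial size.
\end{proof}

\section{Finding Paths as Pivot-Minors}\label{s-paths}

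A \emph{rule of order $k$} on a set $V$ consists of a labelling $\lambda\colon V\to[k]$ and a $k\times k$ matrix $\beta$, not necessarily symmetric. We abbreviate $\beta(\lambda(u),\lambda(v))$ to $\beta(u,v)$, and we write $\lambda(x)=\sum_v x_ve_{\lambda(v)}\in\F^k$ for $x\in\F^V$. Given a rule on a graph, its \emph{exception digraph} has an arc $u\to v$ whenever $u\ne v$ and $A(u,v)\ne\beta(u,v)$. Put $\ell(k,t)=2+t\,2^{(k+2)^2}$.

\begin{lemma}\label{l-transfer}
Let $M$ be a symmetric matrix indexed by $[\ell(k,t)]$. Suppose that there is a rule of order $k$ such that, for $i<j$, we have $M(i,j)\neq\beta(i,j)$ exactly when $j=i+1$. Then there are distinct indices $v_1,\ldots,v_t$, a set $X$ avoiding them, and vectors $x_a\in e_{v_a}+\F^X$ such that $Mx_a$ vanishes on $X$, and $(Mx_a)_{v_b}=1$ exactly when $|a-b|=1$.
\end{lemma}
\begin{proof}
Write $\lambda_i=e_{\lambda(i)}$. For a vector $x$ with $\lambda(x)=0$, put $s_i=\sum_{j<i}x_j\lambda_j$. Then $\sum_{j>i}x_j\lambda_j=s_{i+1}$, and so
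\begin{equation}\label{e-rec}
(Mx)_i=x_{i-1}+x_{i+1}+M(i,i)x_i+\beta(s_i,\lambda_i)+\beta(\lambda_i,s_{i+1}),
\end{equation}
where entries out of range are zero. Setting the right-hand side to zero expresses $(x_i,x_{i+1},s_{i+1})$ in terms of $(x_{i-1},x_i,s_i)$ by the linear map
\[\tau_i(a,b,s)=\bigl(b,\;a+M(i,i)b+\beta(s,\lambda_i)+\beta(\lambda_i,s+b\lambda_i),\;s+b\lambda_i\bigr)\]
on $\F^{k+2}$. This map is invertible and is not the identity. By the pigeonhole principle, there are indices $2\le p_0<\cdots<p_t$ for which the products $\tau_{p_j-1}\cdots\tau_1$ are all equal.

Let $p<p'$ be two consecutive such indices. Then $\tau_{p'-1}\cdots\tau_p$ is the identity, and in particular $p'\ge p+2$. Start with the state $(a,b,0)$ and apply $\tau_p,\ldots,\tau_{p'-1}$. This generates values $\xi_{p-1},\ldots,\xi_{p'}$ and returns to the same state, so $\xi_{p-1}=\xi_{p'-1}=a$ and $\xi_p=\xi_{p'}=b$. Let $x$ agree with $\xi$ on $\{p,\ldots,p'-1\}$ and be zero elsewhere. Then $\lambda(x)=0$, and \eqref{e-rec} gives
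\[x_p=b,\qquad x_{p'-1}=a,\qquad Mx=b(e_{p-1}+e_{p'-1})+a(e_p+e_{p'}).\]
We use $(a,b)=(0,1)$ to obtain the vector for the index $p$, and $(a,b)=(1,0)$ for the index $p'-1$. Take $v_1,\ldots,v_t$ to be the first $t$ terms of $p_0,p_1-1,p_1,p_2-1,\ldots$, and let $X$ be the union of the interiors of the intervals $\{p_j,\ldots,p_{j+1}-1\}$.
\end{proof}

\begin{lemma}\label{l-short}
Let $G$ be $P_t$-pivot-minor-free, with a rule of order $k$. If $v$ is reachable from $u$ in the exception digraph, then it is reachable by a path with fewer than $\ell(k,t)$ arcs.
\end{lemma}
\begin{proof}
A shortest directed path has no forward chords. If it had at least $\ell(k,t)$ vertices, then Lemmas~\ref{l-transfer} and~\ref{l-elim} would give a $P_t$-pivot-minor.
\end{proof}

Lemma~\ref{l-short} requires the number of labels to be small compared with the length of the path. We next show that many copies of a path can compensate for a large number of labels.

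A \emph{pattern} consists of a finite set $U$ of \emph{layers} and two $U\times U$ matrices $\iota$ and $\beta$, where $\iota$ is symmetric with zero diagonal. It defines a graph $\Gamma_m$ on $U\times[m]$ by
\[A((u,i),(v,i))=\iota(u,v),\qquad A((u,i),(v,j))=\beta(u,v)\quad(i<j).\]
We call $U\times\{i\}$ a \emph{column}, and we identify a layer $u$ with $\{u\}\times[m]$. Put $D=\iota+\beta$. A layer $u$ is a clique if $D(u,u)=1$ and is independent otherwise.

Distinct layers $u,v$ are \emph{coupled} if $D(u,v)=1$ or $D(v,u)=1$. Equivalently, $\beta(u,v)$, $\iota(u,v)$ and $\beta(v,u)$ are not all equal. The coupled pairs are the edges of the \emph{coupling graph}. Such an edge is \emph{straight} if $D(u,v)=D(v,u)$, and \emph{skew} otherwise. A pattern \emph{forces} $P_t$ if some $\Gamma_m$ has a $P_t$-pivot-minor.

Write a vector $x$ on $\Gamma_m$ as $(x^1,\ldots,x^m)$ with $x^i\in\F^U$, and put $s_i=x^1+\cdots+x^i$ and $c=s_m$. Then
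\begin{equation}\label{e-col}
(Ax)^i=\iota x^i+\beta^Ts_{i-1}+\beta(c+s_i)=Ds_i+D^Ts_{i-1}+\beta c.
\end{equation}

\begin{lemma}\label{l-reduce}
Let $X\subseteq U$ with $D[X]$ nonsingular. For $u\in U\setminus X$, let $\pi u$ be the unique vector in $e_u+\F^X$ such that $D\pi u$ vanishes on $X$. Define a pattern on $U\setminus X$ by $\iota'(u,v)=\iota(\pi u,\pi v)$ and $\beta'(u,v)=\beta(\pi u,\pi v)$. Then each of its graphs $\Gamma'_m$ is a pivot-minor of some $\Gamma_{m'}$.
\end{lemma}
\begin{proof}
For $c,s\in\F^U$, let $g_c(s)$ be the unique vector in $s+\F^X$ such that $Dg_c(s)+D^Ts+\beta c$ vanishes on $X$. Since $D^T[X]$ is also nonsingular, $g_c$ is a permutation of $\F^U$. Choose $N\geq1$ such that $g_c^N$ is the identity for every $c$. We apply Lemma~\ref{l-elim} to $\Gamma_{mN}$, keeping $(U\setminus X)\times\{N,2N,\ldots,mN\}$ and eliminating $X\times[mN]$.

For a kept vertex $(u,bN)$, put $c=\pi u$ and $s_0=0$. Define $s_i=g_c(s_{i-1})$ for $i\ne bN$, and $s_{bN}=g_c(s_{bN-1})+c$. Then $s_{aN}=0$ for $a<b$, and $s_{aN}=c$ for $a\ge b$. Let $x^i=s_i+s_{i-1}$. The vector $x$ is $e_{(u,bN)}$ plus a vector supported in $X\times[mN]$. By \eqref{e-col}, and because $Dc$ vanishes on $X$, the vector $Ax$ vanishes on $X\times[mN]$. Hence its entry at a kept vertex $(v,aN)$ equals
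\[(\pi v)^T(Ax)^{aN}=D(\pi v,s_{aN})+D(s_{aN-1},\pi v)+\beta(\pi v,c).\]
The middle term depends only on $s_{aN-1}$ modulo $\F^X$. Modulo $\F^X$, this vector is $0$ if $a\le b$ and is $c$ if $a>b$. The entry is therefore $\beta'(v,u)$ if $a<b$ and $\iota'(v,u)$ if $a=b$. If $a>b$, it is $\beta'(u,v)$, as $D+D^T=\beta+\beta^T$. These are the adjacencies of $\Gamma_m'$.
\end{proof}

We call this operation \emph{eliminating} $X$. Note that $D'(u,v)=D(\pi u,\pi v)$.

\begin{lemma}\label{l-skew}
A pattern that has a skew edge with an independent end forces $P_t$ for every $t$.
\end{lemma}
\begin{proof}
Let $uv$ be skew, so $\beta(u,v)\ne\beta(v,u)$, and let $u$ be independent. If $v$ is also independent, then these two layers contain arbitrarily large induced half graphs, and we are done.

Suppose that $v$ is a clique. Form a pattern with layers $1,2,3$ whose $i$-th column is $(u,3i-2)$, $(v,3i-1)$, $(u,3i)$. The nonzero entries of its matrix $D$ are $D(2,1)$, $D(2,2)$ and $D(3,2)$. Eliminate layer~$2$. Then $\pi1=e_1+e_2$ and $\pi3=e_3$, so the only nonzero entry of $D'$ is $D'(3,1)$. This is the previous case.
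\end{proof}

\begin{lemma}\label{l-pattern}
For every $t$ there is $r$ such that every pattern whose coupling graph is $P_r$ forces $P_t$.
\end{lemma}
\begin{proof}
Suppose that the pattern does not force $P_t$. By Lemma~\ref{l-skew}, both ends of every skew edge are cliques.

We claim that no straight edge lies between two skew edges. Otherwise there is a subpath $v,w_0,\ldots,w_j$ with $j\ge1$ in which $vw_0$ is skew, the other edges are straight, $w_0$ and $w_j$ are cliques, and $w_1,\ldots,w_{j-1}$ are independent. Let $X=\{w_1,\ldots,w_j\}$. A vector in the kernel of $D[X]$ must be constant and then zero, so we can eliminate $X$. We get $\pi v=e_v$ and $\pi w_0=e_{w_0}+\cdots+e_{w_j}$. Hence $D'(w_0,w_0)=0$ and $vw_0$ is still skew, contradicting Lemma~\ref{l-skew}.

So the skew edges are consecutive. After discarding layers, we may assume that the coupling graph is a path $1,\ldots,n$ with $n\ge r/3$, and that one of the following cases holds.

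\medskip\noindent
\textbf{(Case 1. Every edge is straight.)}

Here $D$ is symmetric. Apply Lemma~\ref{l-transfer} to the first $\ell(1,t)$ layers, with $M=D$ and the zero rule. This gives $v_1,\ldots,v_t$, $X$ and $x_1,\ldots,x_t$. Number the columns of $\Gamma_{t+1}$ from $0$ to $t$. In column $0$, keep $v_1,\ldots,v_t$ and eliminate $X$. In column $a\ge1$, eliminate the support of $x_a$.

For the kept vertex $v_a$, use the vector $x$ that equals $x_a$ in columns $0$ and $a$ and is zero elsewhere. Its total sum $c$ is zero, so \eqref{e-col} becomes $(Ax)^i=Dx^i$. As $Dx_a$ vanishes on $X\cup\{v_a\}$, Lemma~\ref{l-elim} gives a $P_t$-pivot-minor.

\medskip\noindent
\textbf{(Case 2. Every edge is skew.)}

All layers are cliques. Form new columns by letting the $j$-th one consist of the vertices $(i,nj+1-i)$ for $i\in[n]$. In the new pattern, $D(i,i)=D(i,i+1)=1$ and all other entries of $D$ are zero.

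Put $\sigma_a=e_1+\cdots+e_a$. By Ramsey's theorem, there are $a_0<\cdots<a_t$ and $\varepsilon\in\F$ with $\iota(\sigma_{a_i},\sigma_{a_j})=\varepsilon$ for all $i<j$. Restrict to the layers $a_0+1,\ldots,a_t$, and eliminate all of them except $a_1,\ldots,a_t$. This is possible because $D$ is unitriangular, and it gives $\pi a_i=\sigma_{a_{i-1}}+\sigma_{a_i}$. By bilinearity, for $i<j$,
\[
(\iota'(a_i,a_j),D'(a_i,a_j))=\begin{cases}(\varepsilon,1)&\text{if }j=i+1,\\(0,0)&\text{otherwise.}\end{cases}
\]
If $\varepsilon=1$, then each column induces $P_t$. If $\varepsilon=0$, then the vertices $(a_i,i)$ induce $P_t$.

In both cases we have a contradiction when $r$ is large.
\end{proof}

The next lemma replaces the long path in the coupling graph by a condition that is easier to arrange.

\begin{lemma}\label{l-array}
For every $t$ there are $q$ and $m$ with the following property. Let $G$ contain an induced copy of $\Gamma_m$ for a pattern with connected coupling graph. Let $W$ be a set of other vertices, each complete or anti-complete to each layer. If $q$ of the layers have distinct neighbourhoods in $W$, then $G$ has a $P_t$-pivot-minor.
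\end{lemma}
\begin{proof}
Suppose not, and let $r$ be given by Lemma~\ref{l-pattern}. There are finitely many patterns with $r$ layers. So, for $m$ large in terms of $t$, the coupling graph has no induced $P_r$. Put $\Delta=2r+3$ and $n=2\Delta(\ell(r,t)+2)$, and assume also that $m\ge n$.

By Lemma~\ref{l-ramsey}, we can find a long sequence of layers $z_j$ and vertices $h_j\in W$ such that
\begin{equation}\label{e-hub}
A(z_i,h_j)=\alpha\ne A(z_j,h_j)\qquad(i<j).
\end{equation}
Choose a shortest path $z_j=u_{j,0},u_{j,1},\ldots$ in the coupling graph from each $z_j$ to one fixed layer. It has fewer than $r$ vertices. If $q$ is large, Ramsey's theorem leaves $n$ indices, renamed $1,\ldots,n$, for which these paths have equal length and the following holds. All equalities, values of $\iota$ and $\beta$, and adjacencies between members of $(h_i,u_{i,0},u_{i,1},\ldots)$ and $(h_j,u_{j,0},u_{j,1},\ldots)$ depend only on their positions and on whether $i<j$, $i=j$ or $i>j$.

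Truncate the paths at the first position $p$ at which $u_{j,p}$ does not depend on $j$. Then $1\le p\le r-2$, and the paths are disjoint apart from this last layer. For $j,c\in[n]$, define
\[w_{-1}(j,c)=h_j,\qquad w_a(j,c)=(u_{j,a},c)\quad(0\le a\le p).\]
Note that $w_{-1}(j,c)$ does not depend on $c$, and $w_p(j,c)$ does not depend on $j$.

If $j<j'$ and $c<c'$, then the adjacency of $w_a(j,c)$ and $w_b(j',c')$ is a value $\gamma(a,b)$ depending only on $a$ and $b$. Labelling $w_a(j,c)$ by $a$, we obtain a rule $\gamma$ of order at most $r$. Let $B$ be the set of vertices $w_a(j,c)$ with $|j-c|\le\Delta$. For each vertex of $B$, fix one such representation and call $j$ its \emph{time}. By the definition of $\gamma$, an arc of the exception digraph on $B$ increases the time by at most $2\Delta$.

Let $a,b\in\{0,\ldots,p\}$ be consecutive, and let $1<c<n$. Since $u_{j,a}$ and $u_{j,b}$ are coupled, $w_a(j,c)$ has both a neighbour and a non-neighbour among the vertices $w_b(j,c')$ with $|c'-c|\le1$. So it has an arc to one of them. Similarly, by \eqref{e-hub}, there is an arc from $h_j$ to $w_0(j-1,c)$ or $w_0(j,c)$, and an arc from $w_0(j,c)$ to $h_j$ or $h_{j+1}$.

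Let $\Delta<j\le n-\Delta$. Start at $h_j=w_{-1}(j,j)$ and follow these arcs through the labels $0,\ldots,p$. Write the vertex reached as $w_p(j+2,c)$, and follow arcs back through the labels $p-1,\ldots,-1$. This walk stays in $B$ and ends at $h_{j+2}$ or $h_{j+3}$. By repeating this, we find that $h_{\Delta+1}$ reaches a vertex of time greater than $n-\Delta$. Any such path has at least $\ell(r,t)$ arcs, contradicting Lemma~\ref{l-short}.
\end{proof}

\section{Bounding the Rank-Width}\label{s-width}

We now build the configuration of Lemma~\ref{l-array} in a graph of large rank-width. We start with the set $W$.

\begin{lemma}\label{l-rows}
For all $q,M,t$ there is $w$ such that every $w$-robust $P_t$-pivot-minor-free graph has disjoint sets $W,Z_1,\ldots,Z_q$ with the following properties: $|W|<q$, each $Z_i$ has $M$ vertices, and two vertices of $Z_1\cup\cdots\cup Z_q$ have the same neighbourhood in $W$ exactly when they lie in the same $Z_i$.
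\end{lemma}
\begin{proof}
Put $M_j=2^{q-j}(M+q)$. For $j=0,\ldots,q-1$, we find a set $W_j$ of $j$ vertices such that partitioning $V$ by neighbourhoods in $W_j$ gives at least $j+1$ classes of size at least $M_j$. The case $j=q-1$ proves the lemma.

Take $W_0=\emptyset$, and suppose that $W_j$ has been found. If some vertex has at least $M_{j+1}$ neighbours and at least $M_{j+1}$ non-neighbours in one class, we add it to $W_j$ to obtain $W_{j+1}$.

Suppose that there is no such vertex. Label each vertex $u$ by its class and by the majority value of $A(u,\cdot)$ on every class. Let $\beta(u,v)$ be the majority value for $u$ on the class of $v$. This is a rule whose order $k$ is bounded in terms of $q$. Its exception digraph has out-degree at most $2^qM_0$. By Lemma~\ref{l-short}, at most $d$ vertices are reachable from any one vertex, where $d$ depends only on $q$, $M$ and $t$.

By taking a union of reachable sets, we find a set $Z$ with no outgoing arcs and with $6^{k+1}\le|Z|\le6^{k+1}+d$. The edges leaving $Z$ are given by the rule, so $\rho(Z)\le k$. For large $w$, this contradicts robustness.
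\end{proof}

A \emph{link} of length $p$ and size $m$ is a sequence $Y_0,\ldots,Y_p$ of $m$-element vertex sets, not necessarily disjoint, such that every $A[Y_{i-1},Y_i]$ is nonsingular. Choosing subsets from left to right shows that a link contains links of all smaller sizes.

\begin{lemma}\label{l-link}
Let $G$ be $P_t$-pivot-minor-free, and let $K=12m+4^{6m}t+1$. Let $S$ and $T$ be disjoint sets with $\rho(Z)\ge K$ whenever $S\subseteq Z\subseteq V\setminus T$. Then some graph $G'$ pivot-equivalent to $G$ satisfies $G'[S\cup T]=G[S\cup T]$ and has a link $Y_0,\ldots,Y_p$ of size $m$, where $1\le p\le4$, $Y_0\subseteq S$, $Y_p\subseteq T$, and the other sets avoid $S\cup T$.
\end{lemma}
\begin{proof}
We first show that some $X\subseteq V\setminus(S\cup T)$ satisfies
\begin{equation}\label{e-link}
\rk(S\cup X,T\cup X)\ge|X|+K.
\end{equation}
This is a matrix form of the linking theorem in~\cite{Ou05}. For a set $R$ disjoint from $I\cup J$, let $\mu(I,J,R)$ be the minimum of $\rk(I\cup Z,J\cup(R\setminus Z))$ over $Z\subseteq R$. The standard inequality
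\[\rk(I_1,J_1)+\rk(I_2,J_2)\ge\rk(I_1\cup I_2,J_1\cap J_2)+\rk(I_1\cap I_2,J_1\cup J_2)\]
shows, for $v\in R$, that
\[\mu(I,J,R\setminus\{v\})+\mu(I\cup\{v\},J\cup\{v\},R\setminus\{v\})\ge2\mu(I,J,R).\]
So we can either discard $v$ without decreasing $\mu$, or add $v$ to both $I$ and $J$ and increase $\mu$. Doing this for every vertex outside $S\cup T$ proves \eqref{e-link}.

Among all graphs pivot-equivalent to $G$ that agree with it on $S\cup T$, and all sets $X$ satisfying \eqref{e-link} in them, choose a pair with $|X|$ minimum. We work in this graph. No pivot on a non-empty set $Y\subseteq X$ leaves the graph on $S\cup T$ unchanged, since $X\setminus Y$ would satisfy \eqref{e-link} after such a pivot.

Partition $X$ into classes by neighbourhoods in $S\cup T$. Pivoting an edge inside a class leaves the graph on $S\cup T$ unchanged, so each class is independent. Pivoting the four vertices of an induced $2P_2$ between two classes makes the same change twice, so there is no such $2P_2$. Hence the neighbourhoods between two classes are nested. Their rank is less than $t$, as otherwise we find an induced half graph of order $t$. It follows that
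\begin{equation}\label{e-middle}
\rk(C,C)\le4^{b}t\qquad\text{whenever }C\subseteq X\text{ and }\rk(C,S\cup T)\le b.
\end{equation}

Suppose that the required link does not exist. Fix $p\le4$, and put $V_0=S$, $V_p=T$ and $V_i=X$ for $0<i<p$. Choose a link $Y_0,\ldots,Y_p$ with $Y_i\subseteq V_i$ of maximum size; this size is less than $m$. Define
\[B_i=A[V_{i-1},V_i]+A[V_{i-1},Y_i]\,A[Y_{i-1},Y_i]^{-1}A[Y_{i-1},V_i].\]
Then $B_i(u,v)=1$ exactly when adding row $u$ and column $v$ to $A[Y_{i-1},Y_i]$ gives a larger nonsingular matrix. Put $U^p_0=S$, and let $U^p_i$ be the set of $v\in V_i$ with $B_i(u,v)=1$ for some $u\in U^p_{i-1}$. The maximality of the link gives $U^p_p=\emptyset$. As $B_i$ vanishes between $U^p_{i-1}$ and $V_i\setminus U^p_i$, we have
\[\rk(U^p_{i-1},V_i\setminus U^p_i)<m\qquad(1\le i\le p\le4).\]
In particular, $\rk(S,T)<m$. Define
\[X_1=U_1^2\cap U_1^3\cap U_1^4,\qquad X_2=X_1\cup(U_2^3\cap U_2^4),\qquad X_3=X_2\cup U_3^4.\]
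By subadditivity of rank,
\[\rk(S,X\setminus X_1)\le3m,\quad\rk(X_1,X\setminus X_2)\le2m,\quad\rk(X_2,X\setminus X_3)\le3m,\quad\rk(X_3,T)\le3m.\]
Thus \eqref{e-middle} applies to $C=X_3\setminus X_1$ with $b=6m$. Adding these six bounds gives
\[\rk(S\cup X_2,\,T\cup(X\setminus X_2))\le12m+4^{6m}t<K.\]
However, this matrix is obtained from the one in \eqref{e-link} by deleting $|X|$ rows and columns in total, so its rank is at least $K$. This is a contradiction.
\end{proof}

\begin{theorem}\label{t-width}
For every $t$, the $P_t$-pivot-minor-free graphs have rank-width at most a computable function of $t$.
\end{theorem}
\begin{proof}
Let $q$ and $m_q=m$ be given by Lemma~\ref{l-array}. Choose $m_{q-1},\ldots,m_1,M,w$ in this order, each sufficiently large in terms of $t$ and the numbers chosen before it. By Theorem~\ref{t-robust}, it suffices to show that no $P_t$-pivot-minor-free graph $G$ is $w$-robust. Suppose that $G$ is, and take $W,Z_1,\ldots,Z_q$ from Lemma~\ref{l-rows}. Let $N_i$ be the neighbourhood of $Z_i$ in $W$.

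For $j=1,\ldots,q$, we construct a graph $G_j$ pivot-equivalent to $G$, a set $J\subseteq[q]$ of size $j$, and an induced copy of $\Gamma_{m_j}$ in $G_j$, such that:
\begin{itemize}
\item the pattern has at most $4j$ layers and its coupling graph is connected;
\item the vertex set $S$ of the copy is disjoint from $T=W\cup\bigcup_{i\notin J}Z_i$;
\item each vertex of $W$ is complete or anti-complete to each layer;
\item $N_i$ is the neighbourhood in $W$ of some layer if $i\in J$, and of every vertex of $Z_i$ if $i\notin J$.
\end{itemize}
For $j=q$ this contradicts Lemma~\ref{l-array}. For $j=1$, take a clique or independent set of size $m_1$ in $Z_1$.

Suppose that the construction is complete for some $j<q$. Both $S$ and $T$ are large and $G_j$ is $w$-robust, so Lemma~\ref{l-link} applies. It gives a graph $G_{j+1}$ that agrees with $G_j$ on $S\cup T$ and has a link $Y_0,\ldots,Y_p$ of as large a size as we need. Some layer contains at least a $1/(4q)$ fraction of $Y_0$. Keep only the corresponding columns, so that this layer is a subset of $Y_0$.

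We repeat the following step for $a=1,\ldots,p$. Some layer $u$ is a subset of $Y_{a-1}$, so its vertices have distinct neighbourhoods in $Y_a$. By Lemma~\ref{l-ramsey}, after discarding columns we can assign to each column $c$ a vertex $y_c\in Y_a$ such that
\[A((u,c),y_{c'})=\alpha\ne A((u,c'),y_{c'})\qquad(c<c').\]
By Ramsey's theorem, we may discard further columns so that adjacencies and equalities between the extended columns depend only on positions and on the order of the columns. We may also assume that all $y_c$ have the same neighbourhood in $W$ and, if $a=p$, that they all lie in one $Z_i$ with $i\notin J$. The last assumption is possible because the $y_c$ are distinct and $|W|<q$.

With at least three columns, this homogeneity prevents $y_c$ from lying in a different column. So the vertices $y_c$ either form an existing layer or form a new layer coupled to $u$. In both cases some layer is now a subset of $Y_a$, and the coupling graph is connected.

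After step $p$, add $i$ to $J$. There are at most four such steps, and in each of them the number of surviving columns tends to infinity with the previous number. Hence $m_{j+1}$ columns remain if $m_j$ was chosen large enough. All bounds used are computable.
\end{proof}

\section{When $H$ Is a Pivot-Minor of a Path}\label{s-yes}

Bounded rank-width alone does not give small witnesses, as long odd cycles show. We use Lemma~\ref{l-short} once more to find a part of a large graph that can simply be deleted.

\begin{proposition}\label{p-small}
There is a computable function $c$ with the following property. If $H$ has at most $h$ vertices, $G\in{\cal F}_H$, and every proper induced subgraph of $G$ is $P_t$-pivot-minor-free, then $|V(G)|\le c(h,t)$.
\end{proposition}
\begin{proof}
Let $(G\wedge Y)[T_0]$ be isomorphic to $H$. By minimality, $V=T_0\cup Y$. Let $X$ index a row basis of $A[Y\setminus T_0]$, and put $T=V\setminus X$. Since $A[Y]$ is nonsingular, $A[Y\setminus T_0]$ has nullity at most $h$, so $|T|\le2h$. As $Y\setminus X\subseteq T$, the graph $H'=(G\wedge X)[T]$ has an $H$-pivot-minor.

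The graph $G[X]$ is $P_t$-pivot-minor-free. By Theorem~\ref{t-width}, its rank-width is at most a number $w$ depending only on $t$. Suppose that $|X|$ is very large. A long path in a decomposition tree then gives a long chain $X_1\subsetneq X_2\subsetneq\cdots$ of non-empty proper subsets of $X$, each of cut-rank at most $w$ in $G[X]$.

Number the distinct rows and the distinct columns of $A[X_i,X\setminus X_i]$, to obtain maps $\alpha_i\colon X_i\to[2^w]$ and $\gamma_i\colon X\setminus X_i\to[2^w]$. For $i<j$, there is a matrix $\phi_{ij}$ such that
\[A(u,v)=\phi_{ij}(\alpha_i(u),\gamma_j(v))\qquad(u\in X_i,\ v\in X\setminus X_j).\]
By Ramsey's theorem, we may pass to a long subchain $X_1,\ldots,X_n$ on which all $\phi_{ij}$ equal one matrix $\phi$. Put $X_0=\emptyset$, $X_{n+1}=X$ and $B_i=X_{i+1}\setminus X_i$. Label $u\in B_i$ by $(\gamma_i(u),\alpha_{i+1}(u),N(u)\cap T)$, with undefined entries set to $1$. Then $\phi$ defines a rule on $G[X]$, of order $k\le4^{w+h}$, with no exception arc from $B_i$ to $B_j$ when $j\ge i+2$.

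Call $R\subseteq X$ \emph{closed} if no arc leaves it. The vertices reachable from $X_i$ form a closed set, which is contained in $X_{i+\ell(k,t)}$ by Lemma~\ref{l-short}. So there is a long strictly increasing chain of closed sets. For a closed set $R$, a vertex $u\in R$ and a vertex $v\in V\setminus R$, the value $A(u,v)$ depends only on $\lambda(u)$ and $v$.

Define the \emph{signature} of $R$ to be the set of pairs $(s,f)\in\F^k\times\F^k$ for which some $x\in\F^R$ satisfies
\[\lambda(x)=s\qquad\text{and}\qquad(Ax)_u=f_{\lambda(u)}\quad\text{for all }u\in R.\]
The number of signatures is bounded in terms of $k$. Hence two closed sets $R\subsetneq R'$ have the same signature.

For $v\in T$, let $x_v$ be the vector given by the converse in Lemma~\ref{l-elim} for $H'$. Write $x_v=x'+y$, with $x'$ supported in $R'$ and $y$ supported outside $R'$. As $R'$ is closed, there is $f$ with $(Ay)_u=f_{\lambda(u)}$ for all $u\in R'$. Since $Ax_v$ vanishes on $R'$, the pair $(\lambda(x'),f)$ belongs to the signature of $R'$. Let $x''\in\F^R$ witness the same pair for $R$. Then $A(x''+y)$ vanishes on $R$. It agrees with $Ax_v$ outside $R'$, because $\lambda(x'')=\lambda(x')$.

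By Lemma~\ref{l-elim}, $H'$ is a pivot-minor of $G-(R'\setminus R)$. This contradicts the minimality of $G$.
\end{proof}

\begin{theorem}\label{t-yes}
If $H$ is a pivot-minor of a path, then ${\cal F}_H$ is finite and computable from $H$. Moreover, there is a polynomial-time algorithm that solves $H$-{\sc Pivot-Minor} and, on yes-instances, outputs a sequence of deletions and pivots producing $H$.
\end{theorem}
\begin{proof}
Find $t$ such that $H$ is a pivot-minor of $P_t$. Every $H$-pivot-minor-free graph is $P_t$-pivot-minor-free, so Proposition~\ref{p-small} bounds the size of all graphs in ${\cal F}_H$. We list these graphs by exhaustive search, and store a sequence producing $H$ for each. The algorithm looks for an induced copy of a listed graph. If it finds one, it outputs the deletion of all other vertices, followed by the stored sequence.
\end{proof}

\section{Classes That Exclude a Path}\label{s-wqo}

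A class is \emph{$k$-well-quasi-ordered} if its members, with vertices coloured arbitrarily by $k$ colours, are well-quasi-ordered by colour-preserving induced embeddings. We call it \emph{tame} if this holds for every $k$. A class has bounded clique-width exactly when it has bounded rank-width~\cite{OS06}, and the same holds for the linear versions (see~\cite{CO26}). We use two further results.

\begin{theorem}[Dumas and Lopez~\cite{DL26}]\label{t-dl}
If a hereditary class of bounded clique-width is not $2$-well-quasi-ordered, then it has a subclass of bounded linear clique-width that is not $2$-well-quasi-ordered.
\end{theorem}

\begin{theorem}[Simon~\cite{Si90}]\label{t-simon}
For every finite monoid there is $d$ such that every non-empty word over the monoid has a factorization tree of height at most $d$ with the following property. Each internal node either has two children, or has children whose products all equal the same idempotent.
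\end{theorem}

\begin{lemma}\label{l-tame}
For all $t$ and $w$, the class of $P_t$-pivot-minor-free graphs of linear rank-width at most $w$ is tame.
\end{lemma}
\begin{proof}
Let $v_1,\ldots,v_n$ be an ordering of width at most $w$ of such a graph $G$. Choose maps $\alpha_i\colon\{v_1,\ldots,v_i\}\to[2^w]$ such that two vertices have the same value exactly when they have the same neighbours after $v_i$. There are maps $\tau_i\colon[2^w]\to[2^w]$ with $\alpha_i=\tau_i\circ\alpha_{i-1}$ on $\{v_1,\ldots,v_{i-1}\}$. Apply Theorem~\ref{t-simon} to the word $\tau_1\cdots\tau_n$.

Each node of the tree corresponds to an interval $I=\{v_{a+1},\ldots,v_b\}$. Relative to $I$, give $v\in I$ the labels ${\rm out}(v)=\alpha_b(v)$ and ${\rm in}(v)=\alpha_a(N(v)\cap\{v_1,\ldots,v_a\})$. Suppose that a node has children $I_1,\ldots,I_p$, and that $u\in I_i$ and $v\in I_j$ with $i<j$. Take labels relative to these children. Then $u$ and $v$ are adjacent exactly when $\tau({\rm out}(u))\in{\rm in}(v)$, where $\tau$ is the composition of the maps belonging to $I_{i+1},\ldots,I_{j-1}$.

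Let ${\cal W}_d$ consist of the induced subgraphs of all graphs $G[I]$ arising in this way from nodes of height at most $d$. We prove by induction that ${\cal W}_d$ is tame; this is clear for $d=0$. Consider graphs that lie within a bounded number of consecutive children of a node of height at most $d$. Each is determined by a bounded tuple of labelled members of ${\cal W}_{d-1}$ and a table from a finite set. Finite products of well-quasi-orders are well-quasi-orders, so these graphs form a tame class. This covers nodes with two children.

Now consider a node whose children have the same idempotent product $\tau$. Define a rule of bounded order $k$ by setting $\beta(u,v)=1$ exactly when $\tau({\rm out}(u))\in{\rm in}(v)$. There is no exception arc from $I_i$ to $I_j$ when $j\ge i+2$. By Lemma~\ref{l-short}, each strong component of the exception digraph lies within $\ell(k,t)$ consecutive children. The components therefore come from a tame class.

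Order the components so that no arc goes from an earlier one to a later one. Then $A(u,v)=\beta(u,v)$ whenever $u$ is in an earlier component than $v$. So the graph is determined by $\beta$ and this sequence of labelled components, and the same applies to its induced subgraphs. By Higman's lemma~\cite{Hi52}, ${\cal W}_d$ is tame.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-wqo}]
Let ${\cal C}$ be pivot-minor-closed. If ${\cal C}$ contains every path, then it contains every caterpillar by Theorem~\ref{t-ko}. The caterpillars obtained by attaching two leaves to each end of a path form an infinite antichain under induced subgraphs.

Suppose that $P_t\notin{\cal C}$. By Theorem~\ref{t-width}, ${\cal C}$ has rank-width at most some $w$. By Theorem~\ref{t-dl} and Lemma~\ref{l-tame}, it is $2$-well-quasi-ordered, and hence well-quasi-ordered.

The pivot-minor-minimal graphs outside ${\cal C}$ have rank-width at most $w+1$. Such graphs are well-quasi-ordered by pivot-minors~\cite{Ou08}, so they have at most $h$ vertices for some $h$. Every minimal forbidden induced subgraph of ${\cal C}$ belongs to ${\cal F}_H$ for one of these graphs $H$, and its proper induced subgraphs are $P_t$-pivot-minor-free. By Proposition~\ref{p-small}, it has at most $c(h,t)$ vertices.
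\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
Theorem~\ref{t-yes} shows that (i) implies (ii), and it gives the final assertion. Exhaustive search shows that (ii) implies (iii), and Theorem~\ref{t-no} shows that (iii) implies (i). Finally, the class of $H$-pivot-minor-free graphs excludes a path exactly when (i) holds. So (i) and (iv) are equivalent by Theorem~\ref{t-wqo}.
\end{proof}

\section{Discussion}

Theorem~\ref{t-main} determines exactly when $H$-{\sc Pivot-Minor} can be solved by searching for induced subgraphs of bounded size. For all other graphs $H$ it gives an unconditional circuit lower bound. It does not decide whether those cases, which include $K_4$ and $C_3+P_1$, are solvable in polynomial time.

Our bound on the size of the graphs in ${\cal F}_H$ comes from repeated use of Ramsey's theorem. It is far larger than the single-exponential bounds in~\cite{D23} for stars and for the induced subgraphs of $P_3+tP_1$. We do not know whether a single-exponential bound holds for every pivot-minor of a path. It would also be interesting to know whether a pivot-minor-closed class that contains every path, but not every graph, can be defined by finitely many forbidden induced subgraphs. By Theorem~\ref{t-main}, such a class cannot be obtained by excluding a single pivot-minor.

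\begin{thebibliography}{99}
\bibitem{AHKO} J.~Ahn, K.~Hendrey, O.~Kwon and S.~Oum. Unavoidable pivot-minors in graphs of large rank-depth. Preprint, 2025.
\bibitem{CO26} M.~Choi and S.~Oum. Excluding a forest vertex-minor. arXiv:2612.13111, 2026.
\bibitem{D21} K.~K. Dabrowski, F.~Dross, J.~Jeong, M.~M. Kant\'e, O.~Kwon, S.~Oum and D.~Paulusma. Tree pivot-minors and linear rank-width. {\em SIAM Journal on Discrete Mathematics}, 35:2922--2945, 2021.
\bibitem{D23} K.~K. Dabrowski, F.~Dross, J.~Jeong, M.~M. Kant\'e, O.~Kwon, S.~Oum and D.~Paulusma. Computing pivot-minors. arXiv:2311.04656, 2023.
\bibitem{Di92} G.~Ding. Subgraphs and well-quasi-ordering. {\em Journal of Graph Theory}, 16:489--502, 1992.
\bibitem{DL26} M.~Dumas and A.~Lopez. Well-quasi-ordered classes of bounded clique-width. arXiv:2601.18571, 2026.
\bibitem{DMT26} J.~Duron, N.~M\"ahlmann and S.~Toru\'nczyk. Hereditary 2-WQO graph classes have bounded clique-width. arXiv:2607.10939, 2026.
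\bibitem{FSS} M.~Furst, J.~B. Saxe and M.~Sipser. Parity, circuits, and the polynomial-time hierarchy. {\em Mathematical Systems Theory}, 17:13--27, 1984.
\bibitem{GKMW} J.~Geelen, O.~Kwon, R.~McCarty and P.~Wollan. The grid theorem for vertex-minors. {\em Journal of Combinatorial Theory, Series B}, 158:93--116, 2023.
\bibitem{GW07} F.~Gurski and E.~Wanke. Line graphs of bounded clique-width. {\em Discrete Mathematics}, 307:2734--2754, 2007.
\bibitem{Hi52} G.~Higman. Ordering by divisibility in abstract algebras. {\em Proceedings of the London Mathematical Society}, 2:326--336, 1952.
\bibitem{KO21} J.~Kim and S.~Oum. The Erd\H{o}s--Hajnal property for graphs with no fixed cycle as a pivot-minor. {\em Electronic Journal of Combinatorics}, 28(2), 2021.
\bibitem{KMOW} O.~Kwon, R.~McCarty, S.~Oum and P.~Wollan. Obstructions for bounded shrub-depth and rank-depth. {\em Journal of Combinatorial Theory, Series B}, 149:76--91, 2021.
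\bibitem{KO14} O.~Kwon and S.~Oum. Graphs of small rank-width are pivot-minors of graphs of small tree-width. {\em Discrete Applied Mathematics}, 168:108--118, 2014.
\bibitem{Ou05} S.~Oum. Rank-width and vertex-minors. {\em Journal of Combinatorial Theory, Series B}, 95:79--100, 2005.
\bibitem{Ou08} S.~Oum. Rank-width and well-quasi-ordering. {\em SIAM Journal on Discrete Mathematics}, 22:666--682, 2008.
\bibitem{Ou09} S.~Oum. Excluding a bipartite circle graph from line graphs. {\em Journal of Graph Theory}, 60:183--203, 2009.
\bibitem{OS06} S.~Oum and P.~Seymour. Approximating clique-width and branch-width. {\em Journal of Combinatorial Theory, Series B}, 96:514--528, 2006.
\bibitem{Pe02} M.~Petkov\v{s}ek. Letter graphs and well-quasi-order by induced subgraphs. {\em Discrete Mathematics}, 244:375--388, 2002.
\bibitem{Si90} I.~Simon. Factorization forests of finite height. {\em Theoretical Computer Science}, 72:65--94, 1990.
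\end{thebibliography}
\end{document}
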